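\documentclass[12pt,onecolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\sn}{\mathsf{s}}
\newcommand{\dn}{\mathsf{d}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\non}{\nonumber}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\sloppy

\title{Optimal Secure GDoF of Gaussian Wiretap Networks with Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

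\begin{abstract}
A source sends a confidential message to a destination across a Gaussian relay network, while an eavesdropper overhears some of the nodes. The network is an arbitrary directed graph of single-antenna full-duplex nodes, with cycles allowed. The signal-to-noise ratio is of order $P$ on the legitimate links and $P^{\alpha}$ on the links to the eavesdropper. We determine the secure generalized degrees-of-freedom (GDoF) of every such network, for almost all channel gains. If the graph meets three explicit conditions, the value is $1-\min\{\alpha,1\}/N$, where $N$ counts the nodes that have disjoint paths to the destination and to the eavesdropper. Otherwise the value is $1$, as it is without secrecy. The scheme combines linear relaying with jamming signals that are aligned with the message at the eavesdropper. The converse covers all relaying and feedback strategies.
\end{abstract}

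\section{Introduction}

Information-theoretic secrecy began with Shannon \cite{Shannon}, and it was brought to noisy channels through the wiretap model \cite{Wyner,CK,LH}. When the eavesdropper and the legitimate receiver have links of comparable strength, the Gaussian secrecy capacity stays bounded as the power grows. Additional transmitters can change this by jamming the eavesdropper \cite{TY,LE}, especially when their signals are structured \cite{HY}. In a one-hop channel with $K$ helpers, the secure degrees-of-freedom (DoF) is $K/(K+1)$ for almost all channel gains \cite{XU14}. Links of unequal strength were studied in \cite{FW,CG}. In particular, Chen and Geng \cite{CG} found the secure generalized degrees-of-freedom (GDoF) of the symmetric channel with one helper.

This work is about multi-hop networks, in which one node may forward the message, jam the eavesdropper and pass randomness to other nodes. Without secrecy, the cut-set bound gives the capacity of any Gaussian relay network to within a constant \cite{ADT}. Much less is known with secrecy. The work in \cite{LE} introduced the case of one relay, and listed larger networks and the role of feedback as open problems. The works in \cite{PDT1,PDT2} gave achievable rates for arbitrary topologies, with no matching converse in general. The exact secure DoF is known for some multi-hop families. These include diamond networks whose first hop is orthogonal and not overheard \cite{LZK}, and layered two-unicast networks in which each destination eavesdrops on the other message \cite{XU13}. On the negative side, if any node of a wired network may generate randomness and any one link may be tapped, then the secrecy problem is as hard as multiple-unicast network coding \cite{HHLK}. To our knowledge, the secure DoF of a general Gaussian network has been open even for a single eavesdropper and single-antenna nodes.

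We settle this problem, and more generally find the secure GDoF when the links to the eavesdropper have a common strength exponent $\alpha$. The answer is read off the graph. Either secrecy costs no GDoF, or the network has the same secure GDoF as a one-hop channel with $N-1$ helpers, where $N$ is the number of nodes at which a path to the destination and a path to the eavesdropper can split.

Our starting point is the method of \cite{CG}. In that scheme, every message signal that the eavesdropper receives above her noise is met by a jamming signal of the same power level and direction, and a private signal is placed below her noise. In that converse, noise is added to her observation, noisy copies of the inputs are supplied by a genie, and the entropy of the helper is counted once as protection and once as interference. The alignment pattern for several helpers, and this double counting at the DoF level, are due to Xie and Ulukus \cite{XU14}. Three further steps are needed in a network. First, we show that under linear relaying the $N$ splitting nodes act as independent helpers, even those that the eavesdropper cannot hear. Second, we identify the graphs in which jamming or leakage can be cancelled inside the network. Third, we divide the network into cells, so that the double counting remains valid although the inputs are dependent. We also use the transfer-function description of \cite{KM}. Ratios of transfer functions were used for alignment in \cite{Meng}, and cancellation by a relay in \cite{SA}.

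Section~\ref{sec:system} gives the model and Section~\ref{sec:main} the result. Section~\ref{sec:converse} proves the converse, Sections~\ref{sec:ach} and~\ref{sec:dist} prove achievability, and Section~\ref{sec:concl} concludes. Entropy and mutual information are written $\Hen$ and $\Imu$, logarithms have base~$2$, and $(x)^+=\max\{x,0\}$. For a field $\mathbb{F}$, the power series and the Laurent series in $D$ are denoted by $\mathbb{F}[[D]]$ and $\mathbb{F}((D))$. The lowest exponent in a series is its order, written $\ord$, and the corresponding coefficient is its leading coefficient. We put $\ord 0=\infty$.

\section{System model}\label{sec:system}

Let $\Vc$ be a finite set of legitimate nodes, containing a source $\sn$ and a destination $\dn\neq\sn$. Let $\en\notin\Vc$ be the eavesdropper. The topology is a directed graph on $\Vc\cup\{\en\}$ with no self-loops and no link leaving $\en$. A link $i\to k$ has a real gain $h_{ki}\neq0$, and node $i$ is \emph{overheard} if $i\to\en$. The outputs at time $t$ are
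\begin{subequations}\label{eq:model}
\begin{align}
y_k(t)&=\sqrt{P}\sum_{i\to k}h_{ki}x_i(t)+z_k(t),\qquad k\in\Vc,\\
y_\en(t)&=\sqrt{P^{\alpha}}\sum_{i\to\en}h_{\en i}x_i(t)+z_\en(t),
\end{align}
\end{subequations}
where $P\geq1$, $\alpha>0$, and the noises are i.i.d.\ $\mathcal{N}(0,1)$. We write $\ab=\min\{\alpha,1\}$. The graph and the gains are known to all nodes. We call the gains \emph{generic} if they are algebraically independent over $\Q$. Almost all gain vectors are generic.

The message $W$ is uniform on a set of $\lceil 2^{nR}\rceil$ elements. Every legitimate node, including $\sn$ and $\dn$, may transmit and receive at the same time. The nodes have independent private randomness and share no randomness in advance. The input $x_i(t)$ is a function of the past outputs $y_i^{t-1}$, the private randomness of $i$, and also $W$ if $i=\sn$. It satisfies $\frac1n\sum_t\E\,x_i(t)^2\leq1$. The destination estimates $W$ from $y_\dn^n$ and its private randomness. A rate $R$ is achievable if some sequence of codes has vanishing error probability and satisfies $\frac1n\Imu(W;y_\en^n)\to0$. The supremum of such rates is the secure capacity $C(\alpha,P)$, and the secure GDoF is
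\begin{align}
d(\alpha)=\lim_{P\to\infty}\frac{C(\alpha,P)}{\frac12\log P}.
\end{align}
The secure DoF is $d(1)$. The existence of the limit is part of our result.

Walks and paths are directed and include their endpoints. A walk may repeat vertices and a path may not. A single vertex counts as a path. We assume that there is a path from $\sn$ to $\dn$, since otherwise the capacity is zero.

\section{Main result}\label{sec:main}

The result is stated in terms of three kinds of nodes.

\begin{definition}
A \emph{bottleneck} is a node that lies on every path from $\sn$ to $\dn$. A \emph{fork} is a node $j\in\Vc$ that has a path to $\dn$ and a path to $\en$ sharing only $j$. These two paths are its \emph{branches}. A node $j\neq\dn$ is \emph{charged} if it is a bottleneck, or if it has a link to a bottleneck $b\neq\sn$ that lies on every path from $j$ to $\dn$.
\end{definition}

Thus $\sn$ and $\dn$ are bottlenecks. The destination is never charged, and it is a fork exactly when it has a path to $\en$. We denote the set of forks by $\Fc$ and put $N=|\Fc|$.

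\begin{definition}
The network is \emph{constrained} if the following three conditions hold.
\begin{itemize}
\item[(T1)] Every overheard node has a path to $\dn$.
\item[(T2)] Every fork is charged.
\item[(T3)] Some overheard node $a$ lies on every path from $\sn$ to $\dn$ and on every path from $\sn$ to $\en$.
\end{itemize}
\end{definition}

In a constrained network $a$ is a fork, so $N\geq1$.

\begin{theorem}\label{thm:main}
For every topology, every $\alpha>0$ and all generic gains, the secure GDoF of the network in Section~\ref{sec:system} is
\begin{align}
d(\alpha)=\begin{cases}
1-\dfrac{\min\{\alpha,1\}}{N}&\text{if the network is constrained,}\\[2mm]
1&\text{otherwise.}
\end{cases}
\end{align}
\end{theorem}
\begin{proof}
The destination has one antenna, so $C(\alpha,P)\leq\frac12\log P+O(1)$ in every network. Lemma~\ref{lm:upper} in Section~\ref{sec:converse} gives the upper bound for constrained networks. The matching schemes are in Sections~\ref{sec:ach} and~\ref{sec:dist}.
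\end{proof}

All the conditions can be checked in polynomial time by tests for disjoint paths. Table~\ref{tab:examples} lists some examples.

\begin{table}[t]
\caption{Examples of Theorem~\ref{thm:main}, with $\ab=\min\{\alpha,1\}$.}
\label{tab:examples}
\centering
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Legitimate links & Overheard nodes & Constrained & $d(\alpha)$\\ \hline
$\sn\to\dn$ & $\sn$ & yes & $1-\ab$\\ \hline
$\sn\to\dn$, and $j\to\dn$ for $j=1,\dots,K$ & $\sn,1,\dots,K$ & yes & $1-\ab/(K+1)$\\ \hline
$\sn\to1\to\cdots\to K\to\dn$ & $\sn,1,\dots,K$ & yes & $1-\ab/(K+1)$\\ \hline
$\sn\to1\to\dn$, \ $1\to\sn$ & $\sn$ & yes & $1-\ab/2$\\ \hline
$\sn\to\dn$, \ $1\to\sn$, \ $1\to\dn$ & $\sn$ & yes & $1-\ab/2$\\ \hline
$\sn\to\dn$, \ $1\to\sn$, \ $1\to2\to\dn$ & $\sn$ & no, (T2) fails & $1$\\ \hline
$\sn\to1\to\dn$, \ $\sn\to2\to\dn$ & $1,2$ & no, (T3) fails & $1$\\ \hline
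\end{tabular}}
\end{table}

\begin{corollary}
For generic gains, the possible values of the secure DoF are exactly $0,\frac12,\frac23,\frac34,\dots$ and $1$. Moreover, if the destination has a path to the source, then $d(\alpha)=1$ for all $\alpha$, whichever nodes are overheard.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Table~\ref{tab:examples}. For the second, (T3) would give a path from $\sn$ to $\en$. Then $\dn$ would be a fork, and (T2) would fail.
\end{proof}

\begin{remark}
At $\alpha=1$ the second row of Table~\ref{tab:examples} is the result of \cite{XU14}. For $K=1$ and $\alpha\leq1$ it meets Bound~2 of \cite[Corollary~1]{CG}. The third row shows that further links to the eavesdropper can help. A line with $K$ relays has secure DoF zero if only the source is overheard, and $K/(K+1)$ if the relays are overheard as well.
\end{remark}

\begin{remark}
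The upper bounds hold for all nonzero gains, but achievability needs some condition on them. With one helper, $\alpha=1$, and equal gains to $\dn$ and to $\en$, the two outputs have the same law and the secure capacity is zero.
\end{remark}

We now outline the schemes. All relays apply linear filters. In a constrained network, each fork other than $a$ sends a jamming signal, and the source sends one \emph{common signal} for each of them. Each pair is aligned at the eavesdropper, and all the jamming signals are aligned at the destination. The destination therefore sees $N$ streams, of which $N-1$ carry the message. For $\alpha<1$ the source adds a \emph{private signal} at the eavesdropper's noise level. If (T1) or (T2) fails, one node sends Gaussian noise that reaches the eavesdropper but does not disturb the destination. If only (T3) fails, the message is cancelled at the eavesdropper.

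\section{Converse}\label{sec:converse}

In this section $O(1)$ is bounded by a constant that depends only on the graph and the gains, and $O(n)$ stands for $n\cdot O(1)$.

\begin{lemma}\label{lm:upper}
In a constrained network with any nonzero gains, for all $P\geq1$,
\begin{align}
C(\alpha,P)\leq\Bigl(1-\frac{\ab}{N}\Bigr)\frac12\log P+O(1).\label{eq:upper}
\end{align}
\end{lemma}

As in \cite{CG}, we first add noise at the eavesdropper. If $\alpha>1$, multiplying $y_\en$ by $\sqrt{P^{1-\alpha}}$ and adding independent noise of variance $1-P^{1-\alpha}$ gives the model with $\alpha=1$. A secure code remains secure, so we may assume $\alpha\leq1$. We also delete the nodes from which neither $\dn$ nor $\en$ can be reached. They affect neither $y_\dn$, $y_\en$ nor the definitions in Section~\ref{sec:main}.

Fix a code of rate $R$ from an achieving sequence, with $n$ so large that the Fano term and the leakage are both at most $n$. For each fork $f$ we will define a quantity $\eta_f$, the total fresh entropy that it emits, and prove that
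\begin{align}
nR&\leq\sum_{f\in\Fc\setminus\{a\}}\eta_f+(1-\alpha)\frac n2\log P+O(n),\label{eq:boundA}\\
nR+\eta_f&\leq\frac n2\log P+O(n),\qquad f\in\Fc\setminus\{a\}.\label{eq:boundB}
\end{align}
Adding these $N$ inequalities gives $NR\leq(N-\alpha)\frac12\log P+O(1)$, which is \eqref{eq:upper}.

\subsection{Cells and their outputs}

Let $\Uc$ be the set of legitimate nodes that have a path to $\en$. The \emph{cell} $\Kc_f$ of a fork $f$ consists of the nodes $i\in\Uc$ such that $f$ lies on every path from $i$ to $\dn$ or to $\en$.

\begin{lemma}\label{lm:cells}
Suppose that (T1) and (T2) hold. Then $\dn\notin\Uc$, the cells partition $\Uc$, and $f$ is the only fork in $\Kc_f$. Every link from a node of $\Kc_f\setminus\{f\}$ ends in $\Kc_f$ or at a node from which neither $\dn$ nor $\en$ can be reached.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cells}.
\end{proof}

By (T3), $\sn\in\Kc_a$. Put $\Kc_0=\Vc\setminus\Uc$, and call $\Kc_0$ and the cells \emph{blocks}. No link goes from $\Kc_0$ to a cell or to $\en$. Hence every link that leaves a block starts at a fork.

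The genie will reveal what each fork puts on its outgoing links. Real-valued noisy copies would reveal too much, because a relay can use the fine digits of its received noise for jamming. We therefore use the dyadic decomposition of Li and El Gamal \cite{LiEG}. A dyadic interval $[q+p2^{-\ell},q+(p+1)2^{-\ell})$, with integers $q$, $\ell\geq0$ and $0\leq p<2^\ell$, is described by its integer part $q$ and its fine part $\nu=(\ell,p)$.

\begin{lemma}\label{lm:dyadic}
Fix $\sigma>0$. There is a random map from $\mu\in\R$ to dyadic intervals such that a uniform point of the interval has law $\mathcal{N}(\mu,\sigma^2)$. For every distribution of $\mu$, the entropy $\Hen(\nu)$ is bounded by a constant that depends only on $\sigma$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dyadic}.
\end{proof}

We realize \eqref{eq:model} as follows. Let $g_{ki}=\sqrt{P}h_{ki}$ for $k\in\Vc$, and let $g_{\en i}=\sqrt{P^\alpha}h_{\en i}$. On each link $i\to k$ and at each time, node $i$ applies Lemma~\ref{lm:dyadic} to $\mu=g_{ki}x_i(t)$, with $1/\sigma^2$ equal to the number of links into $k$. This produces a pair $(q_{ki}(t),\nu_{ki}(t))$. Receiver $k$ draws a uniform point from each incoming interval and adds these points. All draws use fresh independent seeds, so the joint law of the message, inputs and outputs is unchanged. The output of a node with no incoming link is treated as part of its private randomness.

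For $i\in\Vc$, let $\omega_i$ collect the private randomness of $i$, the seeds of all its draws, and $W$ if $i=\sn$. These variables are independent, and $\omega_{\mathcal A}$ denotes $(\omega_i)_{i\in\mathcal A}$. Define
\begin{align}
\hat y_k(t)&=\Bigl(\sum_{i\to k}q_{ki}(t),\ (\nu_{ki}(t))_{i\to k}\Bigr),\quad k\in\Vc, &
\bar y(t)&=\sum_{i\to\en}q_{\en i}(t),\\
S_f(t)&=\bigl(q_{kf}(t),\nu_{kf}(t)\bigr)_{k:\,f\to k}, & S(t)&=(S_f(t))_{f\in\Fc},
\end{align}
and
\begin{align}
\eta_f=\sum_{t=1}^n\Hen\bigl(S_f(t)\mid S^{t-1}\bigr).
\end{align}
The output $y_k(t)$ is a function of $\hat y_k(t)$ and $\omega_k$. The integer $\bar y(t)$ is a function of $S(t)$, and it differs from $y_\en(t)$ by at most $|\Vc|$.

An integer random variable with second moment $M$ has entropy at most $\frac12\log(2\pi e(M+\frac1{12}))$. Also, $q_{kf}(t)-g_{kf}x_f(t)$ has second moment $O(1)$. For two links $f\to k$ and $f\to k'$, the integer $q_{k'f}(t)-\lfloor(g_{k'f}/g_{kf})q_{kf}(t)\rfloor$ therefore has second moment $O(1)\cdot(1+g_{k'f}^2/g_{kf}^2)$. Since $\alpha\leq1$, Lemma~\ref{lm:dyadic} gives
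\begin{align}
\Hen\bigl(S_f(t)\mid q_{kf}(t)\bigr)&\leq O(1)\qquad\text{if }f\to k\text{ and }k\in\Vc,\label{eq:cmp1}\\
\Hen\bigl(S_a(t)\mid q_{\en a}(t)\bigr)&\leq\frac{1-\alpha}{2}\log P+O(1).\label{eq:cmp2}
\end{align}
For \eqref{eq:cmp2}, first describe $q_{ka}(t)$ for one link $a\to k$ with $k\in\Vc$, and then use \eqref{eq:cmp1}. Similarly, the power constraints and Jensen's inequality give
\begin{align}
\max\bigl\{\Hen(S_f^n),\ \Hen(\hat y_k^n)\bigr\}\leq\frac n2\log P+O(n).\label{eq:cmp3}
\end{align}

The next lemma replaces the independence of the inputs that is available in one-hop channels. Its second part is a standard property of interactive communication (cf.~\cite{AC}).

\begin{lemma}\label{lm:indep}
The pairs produced up to time $t$ by the nodes of a block $\Kc$ are functions of $\omega_\Kc$ and $S^{t-1}$. For $1\leq t\leq n+1$, the variables $\omega_\Kc$ of the different blocks are mutually independent given $S^{t-1}$.
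\end{lemma}
\begin{proof}
An input at time $t$ depends on the pairs received before $t$. These come from the same block or from forks, so the first claim follows by induction on $t$. For the second claim, fix $S^{t-1}$. Each $S_f(t)$ is then a function of $\omega_{\Kc_f}$ alone. Conditioning on $S(t)$ thus restricts each block separately, which preserves their independence.
\end{proof}

In particular, for every link $f\to k$ from a fork,
\begin{align}
\Hen\bigl(q_{kf}(t)\mid S^{t-1},\omega_{\Vc\setminus\Kc_f}\bigr)=\Hen\bigl(q_{kf}(t)\mid S^{t-1}\bigr).\label{eq:fresh}
\end{align}

\subsection{Proof of bound \eqref{eq:boundA}}

Everything known to the destination is a function of $S^n$ and $\omega_{\Kc_0}$. By Lemma~\ref{lm:indep}, $\omega_{\Kc_0}$ is independent of $W$ given $S^n$. Hence
\begin{align}
nR&\leq\Imu(W;S^n)-\Imu(W;y_\en^n)+O(n)\label{eq:a1}\\
&\leq\Imu(W;S^n)-\Imu(W;\bar y^n)+O(n)\label{eq:a2}\\
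&=\Imu(W;S^n\mid\bar y^n)+O(n)\non\\
&\leq\Hen(S^n)-\Hen(\bar y^n)+O(n),\label{eq:a3}
\end{align}
where \eqref{eq:a1} uses Fano's inequality and secrecy; \eqref{eq:a2} uses $\Hen(\bar y^n\mid y_\en^n)\leq O(n)$; and the last two steps hold because $\bar y^n$ is a function of $S^n$.

The chain rule gives $\Hen(S^n)\leq\sum_f\eta_f$. Given $S^{t-1}$ and $\omega_{\Vc\setminus\Kc_a}$, we know $\bar y^{t-1}$ and every term of $\bar y(t)$ except $q_{\en a}(t)$. By \eqref{eq:fresh} and \eqref{eq:cmp2},
\begin{align}
\Hen(\bar y^n)\geq\sum_t\Hen\bigl(q_{\en a}(t)\mid S^{t-1}\bigr)\geq\eta_a-(1-\alpha)\frac n2\log P-O(n).
\end{align}
Substituting in \eqref{eq:a3} proves \eqref{eq:boundA}.

\subsection{Proof of bound \eqref{eq:boundB}}

Let $f\neq a$ be a fork. It is charged by (T2), so one of two cases applies. In each case we define a set $\Dc$ containing $\dn$, a sequence $A^n$, and a link $f\to k$ with $k\in\Vc$.

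If $f$ is a bottleneck, let $\Dc$ be the set of nodes that have a path to $\dn$ avoiding $f$. Let $A(t)=S_f(t)$, and let $f\to k$ be any legitimate link from $f$. All links into $\Dc$ from outside start at $f$.

Otherwise $f$ has a link to a bottleneck $b\neq\sn$ that lies on every path from $f$ to $\dn$. Let $\Dc$ consist of $b$ and the nodes that have a path to $\dn$ avoiding $b$. Let $A(t)=\hat y_b(t)$ and $k=b$. All links into $\Dc$ from outside end at $b$. Note that $b\notin\Kc_f$, since otherwise a path from $b$ to $\dn$ would visit $f$ and then $b$ again. So $f$ is the only node of $\Kc_f$ with a link to $b$.

In both cases $\sn\notin\Dc$, and $\Kc_f$ is disjoint from $\Dc\cup\{\sn\}$. By induction on time, everything known to the destination is a function of $A^n$ and $\omega_\Dc$. Moreover, given $S^{t-1}$ and $\omega_{\Vc\setminus\Kc_f}$, the past $A^{t-1}$ is known and $A(t)$ determines $q_{kf}(t)$. Therefore
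\begin{align}
nR&\leq\Imu(W;A^n\mid\omega_\Dc)+O(n)\label{eq:b1}\\
&\leq\Hen(A^n)-\sum_t\Hen\bigl(A(t)\mid A^{t-1},W,\omega_\Dc\bigr)+O(n)\non\\
&\leq\Hen(A^n)-\sum_t\Hen\bigl(q_{kf}(t)\mid S^{t-1},\omega_{\Vc\setminus\Kc_f}\bigr)+O(n)\label{eq:b2}\\
&\leq\frac n2\log P-\eta_f+O(n),\label{eq:b3}
\end{align}
where \eqref{eq:b1} uses Fano's inequality and the independence of $W$ and $\omega_\Dc$; \eqref{eq:b2} holds because conditioning cannot increase entropy; and \eqref{eq:b3} follows from \eqref{eq:cmp3}, \eqref{eq:fresh} and \eqref{eq:cmp1}. This proves \eqref{eq:boundB} and Lemma~\ref{lm:upper}.

\section{Achievability}\label{sec:ach}

From now on the gains are generic. Constants may depend on every parameter of a scheme except $P$.

\subsubsection{Linear relaying}
Time is divided into frames of $B$ slots, numbered $0,\dots,B-1$. The relay filters are reset at the start of each frame. We write the signals of a frame as power series in the delay $D$, modulo $D^B$. Node $i$ sends
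\begin{align}
x_i=\phi_i\,y_i/\sqrt{P}+\xi_i,
\end{align}
where $\phi_i\in D\,\R[[D]]$ is a strictly causal filter and $\xi_i$ is generated locally. We always take $\phi_\dn=0$.

The weight of a walk with at least one link is the product of its gains and of the filters at its interior vertices. Let $T(i,k)\in\R[[D]]$ be the sum of the weights of the walks from $i$ to $k$. Then
\begin{align}
y_\dn=\sqrt{P}\sum_iT(i,\dn)\xi_i+\tilde z_\dn,\qquad
y_\en=\sqrt{P^\alpha}\sum_iT(i,\en)\xi_i+z_\en+\tilde z_\en.\label{eq:linear}
\end{align}
The noises $\tilde z_\dn$ and $\tilde z_\en$ are linear functions of $(z_k)_{k\in\Vc}$, and the law of $\tilde z_\dn$ does not depend on $P$. Each $\xi_i$ will be a filtered version of symbols that are bounded by $\gamma$ or have law $\mathcal{N}(0,\gamma^2)$. Since $B$ is fixed, a small constant $\gamma>0$ meets all the power constraints for large $P$. The filters need not be stable.

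Suppose that every filter is $0$ or a power of $D$, and call a walk \emph{active} if its weight is nonzero. The coefficients of $T(i,k)$ are then polynomials in the gains with nonnegative integer coefficients. This gives two facts.
\begin{itemize}
\item[(G1)] The order of $T(i,k)$ is the least total delay of an active walk from $i$ to $k$.
\item[(G2)] If there are vertex-disjoint active paths from $i$ to $k$ and from $i'$ to $k'$, then
\[T(i,k)T(i',k')-T(i,k')T(i',k)\neq0.\]
\end{itemize}
For (G2), regard the gains as variables and set them to $1$ on the two paths and to $0$ elsewhere. The expression becomes a power of $D$. So one of its coefficients is a nonzero integer polynomial, which cannot vanish at generic gains.

\subsubsection{Codebook}
Let $V$ denote the finitely-valued symbols chosen by the source in one frame. All other nodes draw their symbols afresh in each frame. The frames thus form a memoryless wiretap channel with input $V$. For such a channel, random binning achieves every rate below the difference of the two mutual informations \cite{CK} (see \cite{BL} for real-valued outputs). Hence
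\begin{align}
C(\alpha,P)\geq\frac1B\bigl(\Imu(V;y_\dn^B)-\Imu(V;y_\en^B)\bigr).\label{eq:wiretap}
\end{align}
If the destination transmits, the effect of its own symbols is first subtracted from $y_\dn$.

\subsubsection{Two tools for unconstrained networks}
The first tool reduces full GDoF to a statement about transfer functions.

\begin{lemma}\label{lm:full}
Suppose that for some choice of filters $T(\sn,\dn)\neq0$, and that one of the following holds:
\begin{itemize}
\item[(i)] $T(\sn,\en)=0$;
\item[(ii)] some node $j$ has $T(j,\en)\neq0$, and either $j=\dn$ or $T(j,\dn)=0$.
\end{itemize}
Then $d(\alpha)=1$.
\end{lemma}
\begin{proof}
Fix $\epsilon\in(0,1)$. Put $m=0$ in case (i) and $m=\ord T(j,\en)$ in case (ii), and let $m'=m+\ord T(\sn,\dn)$. The source uses $\xi_\sn=D^mv$. The first $B-m'$ coefficients of $v$ are independent and uniform on $\lfloor P^{(1-\epsilon)/2}\rfloor$ equally spaced points spanning $[0,\gamma]$, and the rest are zero. In case (ii), node $j$ uses $\xi_j=u$, with i.i.d.\ $\mathcal{N}(0,\gamma^2)$ coefficients.

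The destination either does not receive $u$ or subtracts it. It inverts $D^mT(\sn,\dn)$ and recovers $v$ with error probability tending to zero. By Fano's inequality, $\Imu(V;y_\dn^B)\geq(B-m')\frac{1-\epsilon}{2}\log P-o(\log P)$.

In case (i) there is no leakage. In case (ii), $F=D^mT(\sn,\en)/T(j,\en)$ is a power series, and $y_\en$ is a function of $u+Fv$ and independent noise. Since $Fv$ is bounded and $u$ is Gaussian with fixed variance, $\Imu(V;y_\en^B)=O(1)$. Apply \eqref{eq:wiretap}, and let $B\to\infty$ and $\epsilon\to0$.
\end{proof}

The second tool lets one relay cancel a signal causally.

\begin{lemma}\label{lm:cancel}
Let $j\in\Vc\setminus\{\dn\}$ have a path to $\mathsf{o}\in\{\dn,\en\}$. Let $b\neq j$ lie on every such path, with $b=\en$ if $\mathsf{o}=\en$. Let $\pi$ be a path from $j$ to a node $c\neq j$ that avoids $b$ and $\dn$, and on which only $c$ has a link to $b$. Denote by $\tau$ the transfer functions when $\phi_c=\phi_\dn=0$, the interior nodes of $\pi$ use the filter $D$, and all other nodes use $D^{|\Vc|}$. Then $\tau(j,c)\tau(c,\mathsf{o})\neq0$, and $\phi_c$ can be changed to a strictly causal filter for which
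\begin{align}
T(i,k)=\tau(i,k)-\frac{\tau(j,\mathsf{o})}{\tau(j,c)\,\tau(c,\mathsf{o})}\,\tau(i,c)\,\tau(c,k),
\qquad i\neq c,\quad k\in\{\dn,\en\}.\label{eq:cancel}
\end{align}
In particular, $T(j,\mathsf{o})=0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cancel}.
\end{proof}

\subsection{Rate analysis when the network is constrained}

Every node except $\dn$ uses the filter $D$. For each fork $f$, both $T(f,\dn)$ and $T(f,\en)$ are nonzero by (G1). Define
\begin{align}
\rho_f=T(f,\en)/T(f,\dn).
\end{align}
Splitting each walk from $\sn$ at its first visit to $a$ shows that $T(\sn,\en)/T(\sn,\dn)=\rho_a$. Put $r_f=D^m\rho_f/\rho_a$, so that $r_a=D^m$. Choose $m$ so large that $r_f/T(\sn,\dn)$ and $D^m/T(f,\dn)$ are power series for all forks $f$.

Let $\Fc'=\Fc\setminus\{a\}$, which does not contain $\sn$. The source and the forks in $\Fc'$ use
\begin{align}
\xi_\sn=\frac{1}{T(\sn,\dn)}\Bigl(\sum_{f\in\Fc'}r_fv_f+\sqrt{P^{-\alpha}}\,D^mv_p\Bigr),\qquad
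\xi_f=\frac{D^m}{T(f,\dn)}\,u_f.
\end{align}
Here $v_f$ are the common signals, $u_f$ are the jamming signals, and $v_p$ is the private signal. By \eqref{eq:linear},
\begin{align}
y_\dn&=\sqrt{P}\Bigl(\sum_{f\in\Fc'}r_fv_f+r_a\sum_{f\in\Fc'}u_f\Bigr)+\sqrt{P^{1-\alpha}}\,D^mv_p+\tilde z_\dn,\label{eq:yd}\\
y_\en&=\sqrt{P^\alpha}\sum_{f\in\Fc'}D^m\rho_f\,(v_f+u_f)+D^m\rho_av_p+z_\en+\tilde z_\en.\label{eq:ye}
\end{align}
The following lemma supplies constellations for which the $N$ streams in \eqref{eq:yd} can be separated.

\begin{lemma}\label{lm:dist}
There is an integer $m'\geq m$ such that for each $B>m'$ there is $\kappa_B\geq1$, and for each $B>m'$ and integer $Q\geq2$ there is $\delta>0$, with the following property. For every $L\geq1$ there are $\theta_1,\dots,\theta_L\in[0,1]$ such that, whenever $(p_{f,l})_{f\in\Fc,\,1\leq l\leq L}$ is a nonzero family of integer polynomials of degree less than $B-m'$ with coefficients of modulus at most $NQ$, one of the first $B$ coefficients of
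\[\sum_{l=1}^L\theta_l\sum_{f\in\Fc}r_f\,p_{f,l}\]
has modulus at least $\delta\,(\kappa_BQ^N)^{-L}$.
\end{lemma}
\begin{proof}
See Section~\ref{sec:dist}.
\end{proof}

Fix $B>m'$, $Q\geq2$ and $0<\epsilon<\ab$, with $\epsilon<1-\alpha$ if $\alpha<1$. Let
\begin{align}
L=\Bigl\lfloor\frac{(\ab-\epsilon)\log P}{2\log(\kappa_BQ^N)}\Bigr\rfloor.\label{eq:L}
\end{align}
All symbols are zero in the last $m'$ slots of the frame. In the other slots,
\begin{align}
v_f(t)=\frac{\gamma}{LQ}\sum_{l=1}^L\theta_l\,v_{f,l}(t),\qquad
u_f(t)=\frac{\gamma}{LQ}\sum_{l=1}^L\theta_l\,u_{f,l}(t),
\end{align}
where the digits $v_{f,l}(t)$ and $u_{f,l}(t)$ are independent and uniform on $\{0,\dots,Q-1\}$. If $\alpha<1$, the symbols $v_p(t)$ are independent and uniform on $\lfloor P^{(1-\alpha-\epsilon)/2}\rfloor$ equally spaced points spanning $[0,\gamma]$. If $\alpha\geq1$, we set $v_p=0$. The input $V$ consists of the digits $v_{f,l}(t)$ and of $v_p$.

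The first term of \eqref{eq:yd} is determined by the digits $v_{f,l}(t)$ and the sums $\sum_fu_{f,l}(t)$. By Lemma~\ref{lm:dist} and \eqref{eq:L}, two different choices of these give signals that differ in some slot by at least
\[\frac{\gamma\delta}{LQ}\,P^{(1-\ab+\epsilon)/2}.\]
The private term is at most $\gamma P^{(1-\ab)/2}$, the noise does not depend on $P$, and $L=O(\log P)$. So nearest-neighbor decoding in the maximum norm recovers these digits and sums with error probability tending to zero. The destination subtracts the first term and then decodes $v_p$, whose received spacing is of order $P^{\epsilon/2}$. Fano's inequality gives
\begin{align}
\Imu(V;y_\dn^B)\geq(B-m')\Bigl((N-1)L\log Q+\frac{(1-\alpha-\epsilon)^+}{2}\log P\Bigr)-o(\log P).\label{eq:Id}
\end{align}

By \eqref{eq:ye}, $y_\en$ is a function of the sums $v_{f,l}(t)+u_{f,l}(t)$, of $D^m\rho_av_p+z_\en$, and of the independent noise $\tilde z_\en$. Each sum reveals at most $\log(2Q-1)-\log Q<1$ bit about its digit. The signal $D^m\rho_av_p$ is bounded. Therefore
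\begin{align}
\Imu(V;y_\en^B)\leq(B-m')(N-1)L+O(1).\label{eq:Ie}
\end{align}
Combining \eqref{eq:wiretap} with \eqref{eq:L}, \eqref{eq:Id} and \eqref{eq:Ie},
\begin{align}
\liminf_{P\to\infty}\frac{C(\alpha,P)}{\frac12\log P}\geq\frac{B-m'}{B}\Bigl(\frac{(N-1)(\ab-\epsilon)(\log Q-1)}{\log\kappa_B+N\log Q}+(1-\alpha-\epsilon)^+\Bigr).
\end{align}
Let $Q\to\infty$, then $B\to\infty$ and $\epsilon\to0$. The right side tends to $\frac{N-1}{N}\ab+1-\ab=1-\ab/N$, as required.

\subsection{Rate analysis when (T1) fails}

Let $j$ be an overheard node with no path to $\dn$. Every node except $\dn$ uses the filter $D$. By (G1), $T(\sn,\dn)\neq0$, $T(j,\en)\neq0$ and $T(j,\dn)=0$. Lemma~\ref{lm:full} gives $d(\alpha)=1$.

\subsection{Rate analysis when (T2) fails}

Let $j$ be a fork that is not charged. If $j=\dn$, let every other node use the filter $D$. Then $T(\sn,\dn)$ and $T(\dn,\en)$ are nonzero, and Lemma~\ref{lm:full} applies.

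Now let $j\neq\dn$, with branches $\beta_\dn$ and $\beta_\en$. Let $b$ be the first bottleneck on $\beta_\dn$ that lies on every path from $j$ to $\dn$. It exists because $\dn$ qualifies, and $b\neq j$ because $j$ is not a bottleneck. The branch $\beta_\en$ avoids $b$ and $\dn$. If $b=\sn$, take $\phi_\sn=\phi_\dn=0$ and let all other filters be $D$. Then $T(j,\dn)=0$, while $T(j,\en)$ and $T(\sn,\dn)$ are nonzero, and Lemma~\ref{lm:full} applies again.

It remains to treat $b\neq\sn$. Since $j$ is not charged, it has no link to $b$. No vertex other than $b$ lies on all paths from $\{\sn,j\}$ to $b$, for such a vertex would be a bottleneck contradicting the choice of $b$. By Menger's theorem there are paths $\pi_\sn$ from $\sn$ to $b$ and $\pi_j$ from $j$ to $b$ that share only $b$. Let $c$ be the first node of $\pi_j$ with a link to $b$, and let $\pi$ be the part of $\pi_j$ up to $c$. Fix a path $\pi_b$ from $b$ to $\dn$. A vertex that can be reached from $\sn$ or $j$ without visiting $b$ is not on $\pi_b$, since otherwise $\sn$ or $j$ could reach $\dn$ without visiting $b$.

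Apply Lemma~\ref{lm:cancel} with $\mathsf{o}=\dn$. It gives $T(j,\dn)=0$ and
\begin{align}
T(\sn,\dn)&=\frac{\tau(\sn,\dn)\tau(j,c)-\tau(\sn,c)\tau(j,\dn)}{\tau(j,c)},\label{eq:det1}\\
T(j,\en)&=\frac{\tau(j,\en)\tau(c,\dn)-\tau(j,\dn)\tau(c,\en)}{\tau(c,\dn)}.\label{eq:det2}
\end{align}
The path $\pi$ is disjoint from $\pi_\sn$ followed by $\pi_b$, so \eqref{eq:det1} is nonzero by (G2). For \eqref{eq:det2} there are two cases. If $c$ is not on $\beta_\en$, then $\beta_\en$ is disjoint from the link $c\to b$ followed by $\pi_b$. If $c$ is on $\beta_\en$, then the part of $\beta_\en$ from $c$ onward is disjoint from $\beta_\dn$. None of these paths has $c$ or $\dn$ in its interior, so all of them are active for $\tau$. Thus \eqref{eq:det2} is nonzero by (G2), and Lemma~\ref{lm:full} gives $d(\alpha)=1$.

\subsection{Rate analysis when only (T3) fails}

If $\sn$ has no path to $\en$, the filters $D$ satisfy Lemma~\ref{lm:full}(i). Otherwise $\sn$ lies in a cell $\Kc_f$, by Lemma~\ref{lm:cells}. Since (T3) fails, $f$ is not overheard. Let $\beta_\dn$ and $\beta_\en$ be the branches of $f$, and let $\pi_0$ be a path from $\sn$ to $f$. A node of $\pi_0$ other than $f$ is not overheard and is not on either branch, since otherwise $\sn$ could reach $\dn$ or $\en$ without visiting $f$.

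Let $c$ be the first overheard node on $\beta_\en$, and let $\pi$ be $\pi_0$ followed by the part of $\beta_\en$ up to $c$. Apply Lemma~\ref{lm:cancel} with $j=\sn$ and $b=\mathsf{o}=\en$. It gives $T(\sn,\en)=0$ and
\begin{align}
T(\sn,\dn)=\frac{\tau(\sn,\dn)\tau(c,\en)-\tau(\sn,\en)\tau(c,\dn)}{\tau(c,\en)}.
\end{align}
The link $c\to\en$ is disjoint from $\pi_0$ followed by $\beta_\dn$, so $T(\sn,\dn)\neq0$ by (G2). Lemma~\ref{lm:full} gives $d(\alpha)=1$.

\section{Proof of Lemma~\ref{lm:dist}}\label{sec:dist}

Recall that the network is constrained and that every node except $\dn$ uses the filter $D$. The main step is to show that different forks give independent directions.

\begin{lemma}\label{lm:ratios}
The series $(\rho_f)_{f\in\Fc}$ are linearly independent over $\Q((D))$.
\end{lemma}
\begin{proof}
Since the gains are algebraically independent, we may regard them as variables $h$ and work in $\Q(h)((D))$. The partial derivatives in the gains act coefficientwise and vanish on $\Q((D))$. For $i\in\Vc\setminus\{\dn\}$ put
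\[\mathbf{t}_i=\bigl(T(i,\dn),T(i,\en)\bigr),\qquad \tilde{\mathbf{t}}_i=D\,\mathbf{t}_i,\]
and put $\tilde{\mathbf{t}}_\dn=(1,0)$ and $\tilde{\mathbf{t}}_\en=(0,1)$. For forks $i$ and $f$, let $G(i,f)=\mathbf{1}\{i=f\}+D\,T(i,f)$. Splitting a walk at an occurrence of the link $f\to k$ gives $\partial\mathbf{t}_i/\partial h_{kf}=G(i,f)\,\tilde{\mathbf{t}}_k$. Hence
\begin{align}
\frac{\partial\rho_i}{\partial h_{kf}}=\frac{G(i,f)}{T(i,\dn)^2}\,\det(\mathbf{t}_i,\tilde{\mathbf{t}}_k).\label{eq:deriv}
\end{align}
Suppose that $\sum_{i\in\Fc}c_i\rho_i=0$ with $c_i\in\Q((D))$, and define
\[\mathbf{w}_f=\sum_{i\in\Fc}G(i,f)\,\frac{c_i\,\mathbf{t}_i}{T(i,\dn)^2}.\]
Differentiating the relation and using \eqref{eq:deriv}, we get $\det(\mathbf{w}_f,\tilde{\mathbf{t}}_k)=0$ for every link $f\to k$.

Let $k$ and $k'$ be the successors of $f$ on its branches to $\dn$ and to $\en$. Set the gains to $1$ on these branches and to $0$ elsewhere. Then $\det(\tilde{\mathbf{t}}_k,\tilde{\mathbf{t}}_{k'})$ becomes a power of $D$, so it is nonzero in $\Q(h)((D))$. It follows that $\mathbf{w}_f=0$ for every fork $f$. The matrix $(G(i,f))_{i,f\in\Fc}$ is the identity modulo $D$, so it is invertible. Therefore $c_i\mathbf{t}_i=0$, and hence $c_i=0$, for every $i$.
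\end{proof}

The power series $r_f=D^m\rho_f/\rho_a$ are thus linearly independent over $\Q((D))$ as well. For a tuple $p=(p_f)_{f\in\Fc}$ write $Y(p)=\sum_fr_fp_f$. Call $p$ \emph{admissible} if it is nonzero and its entries are integer polynomials of degree less than $B-m'$ with coefficients of modulus at most $NQ$. We first choose $m'$ so that $\ord Y(p)<B$ for all admissible $p$. We then count the possible leading coefficients, and finally choose $\theta_1,\dots,\theta_L$.

A $\Q$-linear map $\lambda:\R\to\Q$, applied coefficientwise, is $\Q((D))$-linear on $\R((D))$. As $\lambda$ varies, the row vectors $(\lambda(r_f))_f$ span $\Q((D))^N$. Otherwise some nonzero $p\in\Q((D))^N$ would have $\lambda(Y(p))=0$ for all $\lambda$, and so $Y(p)=0$. Choose $N$ of these rows that form a matrix $\Phi$ over $\Q[[D]]$ with $\det\Phi\neq0$, and put $m'=\max\{m,\ord\det\Phi\}$. If $p$ is admissible and $Y(p)\equiv0$ modulo $D^B$, then $\Phi p\equiv0$ modulo $D^B$. Multiplying by the adjugate of $\Phi$ gives $p\equiv0$ modulo $D^{B-m'}$, a contradiction. So $\ord Y(p)<B$.

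Let $\Lambda\subset\R$ be the $\Q$-span of the leading coefficients of the nonzero series $Y(p)$, $p\in\Q((D))^N$. We claim that $\dim_\Q\Lambda\leq N$. Take any $N+1$ such series and shift each to order zero. They satisfy a linear relation over $\Q((D))$, which we can scale so that its coefficients are power series, not all divisible by $D$. Setting $D=0$ gives a nontrivial rational relation among the leading coefficients. This proves the claim.

Choose a $\Q$-linear map $\Pi:\R\to\Q^N$ that is injective on $\Lambda$. Scale it so that it sends the first $B$ coefficients of every $r_f$ to integer vectors. For admissible $p$, the leading coefficient of $Y(p)$ is an integer combination of these $NB$ numbers, with multipliers of modulus at most $NQ$. Its image under $\Pi$ is an integer vector whose entries are at most a constant times $Q$, and the constant does not depend on $Q$. Let $\Delta$ consist of $0$ and all these leading coefficients. Then
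\begin{align}
|\Delta|\leq\kappa_BQ^N
\end{align}
for some $\kappa_B\geq1$ that does not depend on $Q$. Let $4\delta$ be the least modulus of a nonzero element of $\Delta$.

We now draw $\theta_1,\dots,\theta_L$ independently and uniformly from $[0,1]$. This is a random version of the layered constellations used in real interference alignment \cite{MGMK,WSV}. For each nonzero $(\zeta_1,\dots,\zeta_L)\in\Delta^L$,
\begin{align}
\Pr\Bigl[\Bigl|\sum_l\theta_l\zeta_l\Bigr|<\delta\,(\kappa_BQ^N)^{-L}\Bigr]\leq\frac12(\kappa_BQ^N)^{-L}.
\end{align}
By the union bound, some choice of the $\theta_l$ avoids all these events. Given a family $(p_{f,l})$ as in Lemma~\ref{lm:dist}, let $t$ be the least order among the series $Y((p_{f,l})_f)$, $l=1,\dots,L$. Then $t<B$, and their coefficients of $D^t$ form a nonzero vector in $\Delta^L$. The coefficient of $D^t$ in their $\theta$-weighted sum therefore has modulus at least $\delta(\kappa_BQ^N)^{-L}$. This proves Lemma~\ref{lm:dist}.

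\section{Conclusion}\label{sec:concl}

We determined the secure GDoF of every single-antenna full-duplex Gaussian network with one source, one destination and one eavesdropper, for generic gains and a common eavesdropper exponent $\alpha$. Secrecy costs $\min\{\alpha,1\}/N$ in a constrained network with $N$ forks, and it costs no GDoF in any other network. Linear relaying and aligned jamming suffice in all cases. The theorem does not cover a separate strength exponent on each link, multiple antennas, or several eavesdroppers, and we leave these cases for future work.

\appendices

\section{Proof of Lemma~\ref{lm:cells}}\label{app:cells}

The destination is not charged, so by (T2) it is not a fork. Hence $\dn\notin\Uc$. By (T1), every node of $\Uc$ has a path to $\dn$.

We show that each $i\in\Uc$ lies in a cell, by induction on its distance to $\en$. If $i$ is a fork, then $i\in\Kc_i$. Otherwise, by Menger's theorem, some vertex $i'\neq i$ lies on every path from $i$ to $\{\dn,\en\}$. We have $i'\neq\en$, because $i$ has a path to $\dn$. Since $i'$ is on a shortest path from $i$ to $\en$, it belongs to $\Uc$ and is closer to $\en$. So $i'\in\Kc_f$ for some fork $f$, and then $i\in\Kc_f$.

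Suppose that $i\in\Kc_f\cap\Kc_{f'}$ with $f\neq f'$. A path from $i$ to $\dn$ contains both forks, say $f$ first. One branch of $f$ avoids $f'$. Following the path to $f$ and then this branch, we reach $\dn$ or $\en$ without visiting $f'$, a contradiction. So the cells are disjoint, and each contains only its own fork.

Finally, let $i\in\Kc_f\setminus\{f\}$ and $i\to k$. Every path from $k$ to $\{\dn,\en\}$ must contain $f$. If such a path exists, then $k$ is a legitimate node that reaches $\en$ through $f$, and so $k\in\Kc_f$.

\section{Proof of Lemma~\ref{lm:dyadic}}\label{app:dyadic}

Let $\varphi$ be the density of $\mathcal{N}(\mu,\sigma^2)$. For $\ell\geq0$, let $\varphi_\ell$ be equal, on each dyadic interval of length $2^{-\ell}$, to the infimum of $\varphi$ on that interval. Put $\varphi_{-1}=0$. Then $\varphi_\ell$ increases pointwise to $\varphi$. Select each interval $J$ of length $2^{-\ell}$ with probability $\int_J(\varphi_\ell-\varphi_{\ell-1})$. The integrand is constant on $J$, so a uniform point of the selected interval has density $\sum_\ell(\varphi_\ell-\varphi_{\ell-1})=\varphi$.

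The total variation of $\varphi$ is $2/(\sigma\sqrt{2\pi})$. For every $\mu$ and every integer $j\geq0$ we therefore have
\[\Pr[\ell>j]=\int(\varphi-\varphi_j)\leq\frac{2^{1-j}}{\sigma\sqrt{2\pi}}.\]
So $\E\,\ell\leq4/(\sigma\sqrt{2\pi})$ for every distribution of $\mu$. Since $p$ takes $2^\ell$ values, and the geometric law maximizes entropy for a given mean,
\[\Hen(\nu)\leq\Hen(\ell)+\E\,\ell\leq\log\bigl(e(1+\E\,\ell)\bigr)+\E\,\ell.\]

\section{Proof of Lemma~\ref{lm:cancel}}\label{app:cancel}

The path $\pi$ is active for $\tau$, so $\ord\tau(j,c)\leq|\Vc|-2$ by (G1). A path from $b$ to $\mathsf{o}$ does not contain $c$, since otherwise $j$ could reach $\mathsf{o}$ along $\pi$ without visiting $b$. The link $c\to b$ followed by such a path is therefore active. Let $m_0$ be the least delay of an active walk from $c$ to $\mathsf{o}$ that starts with this link. Then $\ord\tau(c,\mathsf{o})\leq m_0$.

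Consider an active walk from $j$ to $\mathsf{o}$, and the vertex just before its first visit to $b$. This vertex has a link to $b$, so it is neither $j$ nor an interior node of $\pi$. It is thus an interior vertex of the walk with filter $D^{|\Vc|}$. The rest of the walk, from $b$ onward, has delay at least $m_0$. Hence $\ord\tau(j,\mathsf{o})\geq|\Vc|+m_0$, and
\[\psi=-\frac{\tau(j,\mathsf{o})}{\tau(j,c)\,\tau(c,\mathsf{o})}\in D\,\R[[D]].\]
Set $\phi_c=\psi/(1+\psi\,\tau(c,c))$, which also lies in $D\,\R[[D]]$. Splitting each walk at its visits to $c$ gives
\[T(i,k)=\tau(i,k)+\tau(i,c)\,\frac{\phi_c}{1-\phi_c\,\tau(c,c)}\,\tau(c,k)=\tau(i,k)+\psi\,\tau(i,c)\,\tau(c,k),\]
which is \eqref{eq:cancel}.

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, 1949.

\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.

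\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{LH} S.~K. Leung-Yan-Cheong and M.~E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~4, 1978.

\bibitem{TY} E.~Tekin and A.~Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{LE} L.~Lai and H.~El~Gamal, ``The relay-eavesdropper channel: Cooperation for secrecy,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9, 2008.

\bibitem{HY} X.~He and A.~Yener, ``Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels,'' arXiv:0907.5388.

\bibitem{XU14} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014.

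\bibitem{FW} R.~Fritschek and G.~Wunder, ``On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds,'' arXiv:1712.04274.

\bibitem{CG} J.~Chen and C.~Geng, ``Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper,'' arXiv:1812.10457.

\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.

\bibitem{PDT1} E.~Perron, S.~Diggavi, and E.~Telatar, ``On cooperative wireless network secrecy,'' in \emph{Proc. IEEE INFOCOM}, 2009.

\bibitem{PDT2} E.~Perron, S.~Diggavi, and E.~Telatar, ``On noise insertion strategies for wireless network secrecy,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2009.

\bibitem{LZK} S.-H. Lee, W.~Zhao, and A.~Khisti, ``Secure degrees of freedom of the Gaussian diamond-wiretap channel,'' arXiv:1512.06291.

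\bibitem{XU13} J.~Xie and S.~Ulukus, ``Sum secure degrees of freedom of two-unicast layered wireless networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.

\bibitem{HHLK} W.~Huang, T.~Ho, M.~Langberg, and J.~Kliewer, ``Single-unicast secure network coding and network error correction are as hard as multiple-unicast network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~6, 2018.

\bibitem{KM} R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{Meng} C.~Meng, A.~K. Das, A.~Ramakrishnan, S.~A. Jafar, A.~Markopoulou, and S.~Vishwanath, ``Precoding-based network alignment for three unicast sessions,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.

\bibitem{SA} I.~Shomorony and A.~S. Avestimehr, ``Two-unicast wireless networks: Characterizing the degrees of freedom,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013.

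\bibitem{LiEG} C.~T. Li and A.~El~Gamal, ``A universal coding scheme for remote generation of continuous random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, 1993.

\bibitem{BL} M.~R. Bloch and J.~N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~12, 2013.

\bibitem{MGMK} A.~S. Motahari, S.~Oveis-Gharan, M.-A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{WSV} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.

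\end{thebibliography}

\end{document}
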